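\documentclass[10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathsf{E}}
\def\F{\mathbb{F}}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\SL{\mathrm{SL}_2(F)}

\title{Restriction for the discrete paraboloid below the exponent $10/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the $L^2\to L^r$ Fourier extension estimate for the paraboloid in $\F_p^3$, with $p\equiv 3\pmod 4$ prime, for all $r>\frac{454}{137}=3.3138\ldots$. The previous range was $r>\frac{10}{3}$, the limit of what bounds on the additive energy of arbitrary sets can give. We also prove the $L^2\to L^{\frac{10}{3}}$ estimate over every finite field in which $-1$ is not a square, where the previous range was $r>\frac{32}{9}$. The conjectured exponent $3$ remains open.
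\end{abstract}

\maketitle

\section{Introduction}
Let $F=\F_q$ with $q\equiv 3\pmod 4$, so that the form $x\cdot x$ on $F^2$ vanishes only at the origin. Set $V=F^3$ and
$$
\P=\{(\xi,\,\xi\cdot\xi):\ \xi\in F^2\}.
$$
We ask for which $r$ the Fourier extension operator maps $L^2(\P)$ to $L^r(V)$ with a norm bounded independently of $q$. A function supported at one point shows that $r\ge3$ is necessary. Mockenhaupt and Tao \cite{MT} conjectured that this is also sufficient, and proved the range $r>\frac{18}{5}$.

Most of the subsequent progress concerns prime fields. After the work of Lewko \cite{L1} and of Stevens and de Zeeuw \cite{SdZ}, Rudnev and Shkredov \cite{RS} obtained the exponent $\frac{32}{9}$. Lewko lowered it to $\frac{188}{53}$ in \cite{L3} and to $\frac{176}{51}$ in \cite{L5}. Recently he proved the Szemer\'edi-Trotter theorem over $\F_p$ and deduced the range $r>\frac{10}{3}$ \cite{L6}; see also the independent work of Miao and Xie \cite{MX}. For general $q$, the best range known to us is $r>\frac{32}{9}$, due to Lewko \cite{L4}.

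The usual strategy is to cut a set $G\subseteq V$ into horizontal slices and to bound the additive energy of each slice. Rudnev and Shkredov pointed out that this cannot go below $\frac{10}{3}$. In fact there are two obstructions at this exponent, at $|G|\sim q^{\frac53}$ and at $|G|\sim q^{\frac52}$, and we treat them differently.

The first is removed by linear algebra. Each orthogonal frame in $F^2$ turns a function on $\P$ into a $q\times q$ matrix, and we estimate the singular values of these matrices. This works for all $q$, and gives the conjectured bound for sets of at most $q^2$ points.

The second arises because a set of $p^{\frac32}$ points on $\P\subset\F_p^3$ can have energy of order $p^{\frac72}$; a union of concentric circles whose squared radii form an interval is an example. We show that this cannot be typical for the slices of a level set of an extended function. By the Szemer\'edi-Trotter theorem, large energy forces an abnormally large third energy. Large third energy on many slices gives the function many approximate symmetries. We rule out the translations among them by the Kakeya-type theorem of Ellenberg and Hablicsek \cite{EH}, and the others by mixing in $\mathrm{SL}_2(\F_p)$.

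Several ingredients have precedents. Incidence bounds were applied to third energies by Bombieri and Bourgain \cite{BB}. The grouping of triples in the proof of Lemma \ref{l:smooth} is close to an identity used for spheres by Pham and Xue \cite{PX}. Lewko \cite{L2} applied Kakeya estimates, in a different way, to paraboloids containing lines. Lemma \ref{l:mix} is a variant of the standard quasirandomness argument, see \cite{Gow}.

Our normalisations are those of \cite{RS}. Fix a non-trivial additive character $e$. The space $V$ carries the counting measure, $d\sigma$ is the uniform probability measure on $\P$, and
$$
\hat g(\zeta)=\sum_{z\in V}g(z)e(-z\cdot\zeta),\qquad (fd\sigma)^\lor(z)=\frac1{q^2}\sum_{\zeta\in\P}f(\zeta)e(z\cdot\zeta).
$$
The symbols $\ll$, $\gg$ hide absolute constants, unless a subscript indicates otherwise.

We prove the following two theorems, of which the second is the main one.

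\begin{theorem}\label{t:all}
Let $q\equiv3\pmod 4$ be a prime power. For every function $f$ on $\P\subset\F_q^3$,
$$
\|(fd\sigma)^\lor\|_{L^{\frac{10}{3}}(\F_q^3)}\ll\|f\|_{L^2(\P,d\sigma)}.
$$
Moreover, if $|g|\le1$ and $g$ is supported on a set $G$ with $|G|\le q^2$, then the conjectured bound $\|\hat g\|_{L^2(\P,d\sigma)}\ll|G|^{\frac23}$ holds.
\end{theorem}

\begin{theorem}\label{t:prime}
Let $p\equiv3\pmod 4$ be a prime and $r>\frac{454}{137}$. For every function $f$ on $\P\subset\F_p^3$,
$$
\|(fd\sigma)^\lor\|_{L^r(\F_p^3)}\ll_r\|f\|_{L^2(\P,d\sigma)}.
$$
\end{theorem}

\section{Preliminaries}
We write points of $V$ as $(x,t)$ with $x\in F^2$, and put $G_t=\{x:(x,t)\in G\}$. For $A\subseteq F^2$, let $\E_j(A)$ be the number of solutions of $a_1+\dots+a_j=a_{j+1}+\dots+a_{2j}$ in the lift of $A$ to $\P$. We write $\E=\E_2$.

Define unit vectors in $\ell^2(F^2)$ by
$$
b_{x,t}(\xi)=q^{-1}e(-x\cdot\xi-t\,\xi\cdot\xi).
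$$
For fixed $t$ they form an orthonormal basis, and Gauss sums give $|\langle b_{x,t},b_{x',t'}\rangle|=q^{-1}$ for $t\ne t'$. We call
$$
u(x,t)=u_t(x)=\langle v,b_{x,t}\rangle
$$
the {\em extension} of $v\in\ell^2(F^2)$. It equals $(fd\sigma)^\lor$ for $f=qv$, and then $\|f\|_{L^2(\P,d\sigma)}=\|v\|_2$. Dually, the vector $\sum g(x,t)b_{x,t}$ has norm $\|\hat g\|_{L^2(\P,d\sigma)}$, which we abbreviate to $\|\hat g\|$. Hence
\begin{equation}\label{dual}
\Big|\sum_V u\bar g\Big|\le\|v\|_2\|\hat g\|,
\end{equation}
and we have the familiar bounds
\begin{equation}\label{basic}
\|\hat g\|^2\le\|g\|_2^2+q^{-1}\|g\|_1^2,\qquad \|\hat g\|^2\le q\|g\|_2^2.
\end{equation}
It follows that if $\|v\|_2=1$, then
\begin{equation}\label{large}
S:=\sum_{|u|^2\ge2/q}|u|^2\le2.
\end{equation}
Indeed, let $g$ be the restriction of $u$ to the range of summation. Then $\|g\|_1^2\le qS^2/2$, so \eqref{dual} and \eqref{basic} give $S^2\le S+S^2/2$.

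The reduction to energy is due to Mockenhaupt and Tao. We take it in the form of \cite[Lemma 2.1]{IKL}.

\begin{lemma}\label{l:MT}
If $|g|\le1$ and $g$ is supported on $G$, then
$$
\|\hat g\|^2\ll|G|+|G|^{\frac34}q^{-\frac14}\sum_{t\in F}\E(G_t)^{\frac14}.
$$
\end{lemma}

We also need the following consequence of Vinh's incidence theorem \cite{Vinh}, valid for all $A\subseteq F^2$; see \cite[Section 4]{RS}:
\begin{equation}\label{vinh}
\E(A)\ll q^{-1}|A|^3+q^{\frac12}|A|^2.
\end{equation}

\section{Proof of Theorem \ref{t:all}}
The key estimate is the next lemma, which is proved at the end of the section.

\begin{lemma}\label{l:matrix}
If $|g|\le1$ and $g$ is supported on $G$, then
$$
\|\hat g\|\ll|G|^{\frac23}+|G|^{\frac56}q^{-\frac13}.
$$
\end{lemma}

We record a consequence for use in Section 4.

\begin{corollary}\label{c:four}
Let $u$ be the extension of a unit vector, and $0<y\le2/q$. Then
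$$
y^2\,|\{|u|^2\ge y\}|\ll q^{-\frac12}\qquad\text{and}\qquad\sum_{|u|^2<2/q}|u|^4\ll q^{-\frac12}.
$$
\end{corollary}
\begin{proof}
Let $G=\{|u|^2\ge y\}$. Then $y|G|\le\|u\|_2^2=q$. Applying \eqref{dual} and Lemma \ref{l:matrix} to $g=1_Gu/|u|$ gives $|G|\ll y^{-\frac32}+q^{-2}y^{-3}$. Therefore
$$
y^2|G|\ll y^{\frac12}+\min(qy,\ q^{-2}y^{-1}),
$$
and the sum of the right-hand side over dyadic $y\le2/q$ is $O(q^{-\frac12})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
The second claim is immediate from Lemma \ref{l:matrix}. For the first, by duality it suffices to show that $\|\hat g\|\ll1$ when $\|g\|_{\frac{10}{7}}=1$. For $i\ge0$, let $g_i$ be the restriction of $g$ to the set where $2^{-i-1}<|g|\le2^{-i}$. This set has at most $n_i=2^{\frac{10}{7}(i+1)}$ points. By Lemma \ref{l:matrix} and the second bound in \eqref{basic},
$$
\|\hat g_i\|\ll n_i^{-\frac1{30}}+\min\Big((n_iq^{-\frac52})^{\frac2{15}},\ (n_iq^{-\frac52})^{-\frac15}\Big).
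$$
The sum over $i$ is bounded.
\end{proof}

\subsection{Proof of Lemma \ref{l:matrix}}
Let $w=\sum g(x,t)b_{x,t}$, and let $u$ be the extension of $w$. By the H\"older inequality,
\begin{equation}\label{hold}
\|w\|_2^2=\sum_G u\bar g\le|G|^{\frac34}\|u\|_4.
\end{equation}
Since additive quadruples on $\P$ are lifts of rectangles,
$$
\|u\|_4^4=q^{-1}\sum_{\xi}\ \sum_{h\cdot h'=0}w(\xi)\,\overline{w(\xi+h)}\,w(\xi+h+h')\,\overline{w(\xi+h')}.
$$
For each of the $q+1$ one-dimensional subspaces $\theta\subset F^2$, choose non-zero vectors $n\in\theta$ and $n'\in\theta^\perp$. They form a basis, because $n\cdot n\ne0$. Let $M_\theta$ be the $q\times q$ matrix with entries $w(\alpha n+\beta n')$, $\alpha,\beta\in F$. An orthogonal pair $(h,h')\neq(0,0)$ lies in $\theta\times\theta^\perp$ for exactly one $\theta$, and the pair $(0,0)$ contributes a non-negative amount. Hence
\begin{equation}\label{schatten}
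\|u\|_4^4\le q^{-1}\sum_\theta\tr\,(M_\theta M_\theta^*)^2.
\end{equation}

Fix $\theta$. In these coordinates $b_{x,t}$ is the rank one matrix $\phi_{x,t}\chi_{x,t}^*$, where
$$
\phi_{x,t}(\alpha)=q^{-\frac12}e(-\alpha\,x\cdot n-t\alpha^2n\cdot n),\qquad \chi_{x,t}(\beta)=q^{-\frac12}e(\beta\,x\cdot n'+t\beta^2n'\cdot n').
$$
Define Hermitian matrices $B_\theta$, $B'_\theta$ of trace zero by
$$
\sum_G\phi_{x,t}\phi_{x,t}^*=\frac{|G|}{q}I+B_\theta,\qquad\sum_G\chi_{x,t}\chi_{x,t}^*=\frac{|G|}{q}I+B'_\theta.
$$
The quantity $|\langle\phi_{x,t},\phi_{x',t'}\rangle|^2$ equals $q^{-1}$ if $t\ne t'$. If $t=t'$, it is the indicator of the condition $x-x'\in\theta^\perp$. Thus
$$
\tr B_\theta^2=\sum_t\Big(|\{(x,x')\in G_t^2:\ x-x'\in\theta^\perp\}|-q^{-1}|G_t|^2\Big).
$$
Two distinct points determine one direction, so
\begin{equation}\label{var}
\sum_\theta\tr B_\theta^2=\sum_t\big(q|G_t|-q^{-1}|G_t|^2\big)\le q|G|.
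\end{equation}
The same holds for $B'_\theta$.

Let $M_\theta=\sum_js_jy_jz_j^*$ be a singular value decomposition. Since $|g|\le1$,
$$
s_j=y_j^*M_\theta z_j\le\frac12\sum_G\big(|y_j^*\phi_{x,t}|^2+|\chi_{x,t}^*z_j|^2\big)=\frac{|G|}{q}+\frac{y_j^*B_\theta y_j+z_j^*B'_\theta z_j}{2}.
$$
We have $\sum_js_j^2=\|w\|_2^2$ and $\sum_j(y_j^*B_\theta y_j)^2\le\tr B_\theta^2$, and likewise for $B'_\theta$. Therefore
$$
\tr\,(M_\theta M_\theta^*)^2=\sum_js_j^4\ll\|w\|_2^2\big(q^{-2}|G|^2+\tr B_\theta^2+\tr (B'_\theta)^2\big).
$$
By \eqref{schatten} and \eqref{var}, $\|u\|_4^4\ll\|w\|_2^2(q^{-2}|G|^2+|G|)$. Now \eqref{hold} yields $\|w\|_2^6\ll q^{-2}|G|^5+|G|^4$, which is the claim. \qed

\section{Proof of Theorem \ref{t:prime}}
From now on $q=p$ is prime. We fix a small $\eps>0$, and write $X\lesssim Y$ if $X\le C_\eps p^{C\eps}Y$ with $C$ absolute.

We need two lemmas, whose proofs occupy the subsections below. The first says that large energy forces large third energy.

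\begin{lemma}\label{l:smooth}
For every $A\subseteq F^2$,
$$
\E(A)\lesssim|A|^{\frac54}\E_3(A)^{\frac14}+\big(p^{-1}|A|\,\E_3(A)\big)^{\frac12}.
$$
\end{lemma}

The second says that a typical slice of a level set has small third energy.

\begin{lemma}\label{l:slice}
Let $u$ be the extension of a unit vector, and $0<y\le2/p$. Let $\T\subseteq F$ have $\delta p>0$ elements, and suppose that $|u_t|^2\ge y$ on $A_t\subseteq F^2$ for each $t\in\T$. Then at least half of the $t\in\T$ satisfy
\begin{equation}\label{slice}
p^3y^6\,\E_3(A_t)\lesssim\delta^{-3}p^{\frac14}.
\end{equation}
\end{lemma}

\begin{corollary}\label{c:bounds}
If $|g|\le1$ and $g$ is supported on $G$, then
$$
\|\hat g\|\lesssim\left\{\begin{array}{ll}
|G|^{\frac23}&\text{for }\ |G|\le p^2,\\[2pt]
|G|^{\frac56}p^{-\frac13}&\text{for }\ p^2\le|G|\le p^{\frac{227}{92}},\\[2pt]
|G|^{\frac{29}{44}}p^{\frac{17}{176}}&\text{for }\ p^{\frac{227}{92}}\le|G|\le p^3.
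\end{array}\right.
$$
The first two bounds hold with $\ll$ in place of $\lesssim$.
\end{corollary}
\begin{proof}
The first two bounds are Lemma \ref{l:matrix}. For the third we may assume that $\|\hat g\|\ge2$. Let $u$ be the extension of the unit vector proportional to $\sum g(x,t)b_{x,t}$. Then $\|\hat g\|\le\sum_G|u|$, and the points with $|u|\le p^{-3}$ contribute at most $1$ to this sum.

Dyadic pigeonholing gives numbers $y,m$, a set $\T\subseteq F$ of $T=\delta p$ elements, and sets $A_t\subseteq G_t$ for $t\in\T$, such that
$$
m\le|A_t|<2m,\qquad |u_t|^2\ge y\ \text{ on }A_t,\qquad\|\hat g\|\lesssim Tm\,y^{\frac12}.
$$
Put $N=Tm\le|G|$ and $K=Ny$. Then $K\le\|u\|_2^2=p$ and $\|\hat g\|^2\lesssim KN$. It suffices to prove that
\begin{equation}\label{goal}
K^{22}\lesssim p^{\frac{17}{4}}N^7.
\end{equation}
We may assume that $K$ exceeds a large absolute constant. Then $y<2/p$ by \eqref{large}.

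Keep only those $t\in\T$ which satisfy \eqref{slice}, that is
$$
\E_3(A_t)\lesssim p^{\frac14}T^{-3}N^6K^{-6}.
$$
Let $g'=u/|u|$ on the union of these slices, and $g'=0$ elsewhere. By \eqref{dual}, $\|\widehat{g'}\|^2\gg KN$. As $K$ is large, Lemma \ref{l:MT} shows that one of the remaining slices has
$$
\E(A_t)\gg pK^4NT^{-4}.
$$
Substitute the last two estimates into Lemma \ref{l:smooth}, with $m=N/T$. Depending on which term dominates, we obtain
$$
K^{22}\lesssim p^{-\frac{15}{4}}T^8N^7\qquad\text{or}\qquad K^{14}\lesssim p^{-\frac{11}{4}}T^4N^5.
$$
Since $T\le p$, the first alternative implies \eqref{goal}. The second gives $K^{14}\lesssim p^{\frac54}N^5$. Using $K\le p$, we then get $K^{22}=(K^{14})^{\frac75}K^{\frac{12}{5}}\lesssim p^{\frac{83}{20}}N^7$, which is stronger than \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prime}]
In each of the three ranges, Corollary \ref{c:bounds} implies that
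$$
\|\hat g\|\ll_\eps|G|^{\frac{317}{454}+C\eps}.
$$
The worst case is $|G|=p^{\frac{227}{92}}$, and in the third range the factor $p^{C\eps}$ is absorbed by $|G|^{C\eps}$.

The exponent $r'$ dual to $r$ satisfies $\frac1{r'}>\frac{317}{454}$. Let $\|g\|_{r'}=1$, and split $g$ into dyadic pieces $g_i$ as in the proof of Theorem \ref{t:all}. Then
$$
\|\hat g_i\|\ll_\eps2^{-i}\,2^{(i+1)r'(\frac{317}{454}+C\eps)}.
$$
For small $\eps$ this is summable in $i$, and the theorem follows by duality.
\end{proof}

\subsection{Proof of Lemma \ref{l:smooth}}
We use Lewko's incidence theorem \cite[Theorem 1]{L6}.

\begin{lemma}\label{l:ST}
The number of incidences between $m$ points and $n$ lines in $\F_p^2$ is $O\big((mn)^{\frac23}+m+n+mn/p\big)$.
\end{lemma}

Identify $A$ with its lift to $\P$, and let $m=|A|$. Write $\underline z$ for the projection of $z\in V$ to $F^2$, and let $r(d)$ be the number of pairs $(a,b)\in A^2$ with $a-b=d$. We may assume $m\ge 2$. There are $k\ge1$ and $D\subseteq V\setminus\{0\}$ such that $k\le r<2k$ on $D$ and
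$$
\E(A)\ll m^2+k^2|D|\log p.
$$
The term $m^2$ is acceptable, because $\E_3(A)\ge m^3$.

By the Cauchy-Schwarz inequality, there are at least $k^2|D|^2/m$ triples $(a,b,c)\in A^3$ with $a-b\in D$ and $c-b\in D$. We group them by $z=a-b+c$. Both $a$ and $c$ lie in $A\cap(z-D)$; let $n(z)$ be the size of this set. The point $z$ has at least $kn(z)$ representations as an element of $A-A+A$, so
\begin{equation}\label{moments}
\sum_zn(z)=m|D|,\qquad\sum_zn(z)^2\le k^{-2}\E_3(A).
\end{equation}
The condition $b=a+c-z\in\P$ reads
$$
2(\underline a-\underline z)\cdot(\underline c-\underline z)=\underline z\cdot\underline z-z_3.
$$

If $z\notin\P$, the right-hand side is non-zero. Each $c$ then confines $\underline a$ to a line or to the empty set, and distinct $c$ give distinct lines. By Lemma \ref{l:ST}, the number of triples with this $z$ is $O(n(z)^{\frac43}+n(z)^2/p)$.

If $z\in\P$, then $\underline c-\underline b$ lies in the direction $\theta$ perpendicular to $\underline a-\underline b$. Fix $(a,b)$, which can be done in at most $2k|D|$ ways. Each admissible $c$ has at least $k$ representations $c-b=c'-b'$ with $b',c'\in A$. Comparing third coordinates gives $\underline b'-\underline b\in\theta^\perp$. So $\underline c-\underline b$ is the $\theta$-component of $\underline c'-\underline b$, and $c'$ determines $c$. Hence there are at most $m/k$ choices of $c$. The total for $z\in\P$ is at most $2m|D|\le2\sum_zn(z)^{\frac43}$.

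Summing over $z$, and using \eqref{moments} and the H\"older inequality, we obtain
$$
\frac{k^2|D|^2}{m}\ll(m|D|)^{\frac23}\Big(\frac{\E_3(A)}{k^2}\Big)^{\frac13}+\frac{\E_3(A)}{pk^2}.
$$
This rearranges to $k^2|D|\ll m^{\frac54}\E_3(A)^{\frac14}+(m\E_3(A)/p)^{\frac12}$. \qed

\subsection{Approximate symmetries}
Here we prepare for the proof of Lemma \ref{l:slice}. For $f:F^2\to[0,\infty)$ put
$$
\tilde f(a,\tau)=\sum_xf(x)e(a\cdot x+\tau\,x\cdot x),\qquad\kappa(f)=p^2\|f\|_2^2.
$$
Since $\tilde f$ is $p$ times the extension of $f$, inequality \eqref{large} gives
\begin{equation}\label{spike}
\sum_{|\tilde f|^2\ge2\kappa(f)/p}|\tilde f|^2\le2\kappa(f).
\end{equation}
Also, $p^{-3}\sum|\tilde f|^{2j}$ is a count of the solutions defining $\E_j$, weighted by $f$. It can only grow when $f$ is increased in some of the $2j$ positions.

We recall the relevant facts about the Weil representation. Consider the unitary operators on $\ell^2(F^2)$ given by
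\begin{gather*}
W(h,k)v(\xi)=e(k\cdot\xi)v(\xi+h),\qquad R_tv(\xi)=e(t\,\xi\cdot\xi)v(\xi),\\
\mathcal Fv(x)=p^{-1}\sum_\xi v(\xi)e(x\cdot\xi),
\end{gather*}
where $h,k\in F^2$ and $t\in F$. The extension of $v$ is $u_t=\mathcal FR_tv$, and we also put $u_\infty=v$. Let $J$ be the group that these operators generate, taken modulo scalars.

Up to scalars, conjugation by $R_t$ and by $\mathcal F$ sends $W(h,k)$ to $W(h,k-2th)$ and $W(k,-h)$, respectively. The action on the pair $(h,k)$ thus defines a homomorphism $\pi:J\to\SL$. Its kernel consists of the operators $W(h,k)$, since these act irreducibly.

Identify $s\in F$ with the point $(1:2s)$ of the projective line, and $\infty$ with $(0:1)$. For $s=(\alpha:\beta)$, let $\Gamma_s\le J$ consist of the operators commuting with $W(\alpha h,\beta h)$ for all $h$. Then
\begin{equation}\label{conj}
\gamma^{-1}\Gamma_s\gamma=\Gamma_{\pi(\gamma)^{-1}s}\qquad\text{for all }\gamma\in J.
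\end{equation}
The group $\Gamma_\infty$ consists of the operators $W(0,a)R_\tau$, and $\Gamma_t=(\mathcal FR_t)^{-1}\Gamma_\infty\mathcal FR_t$. So $\Gamma_s$ consists of $p^3$ operators $\nu_{s,a,\tau}$, where $\nu_{s,a,\tau}$ multiplies $u_s(x)$ by $e(a\cdot x+\tau\,x\cdot x)$. The matrix $\pi(\nu_{s,a,\tau})$ does not depend on $a$, and it is the identity for $\tau=0$. As $\tau$ varies, it runs once through the unipotent subgroup $U_s\le\SL$ fixing $s$.

Given a unit vector $v$, define
$$
\psi(\gamma)=|\langle\gamma v,v\rangle|\quad(\gamma\in J),\qquad\Lambda_s=\sum_{a\in F^2}\psi(\nu_{s,a,0})^6.
$$
Note that $\psi(\nu_{s,a,\tau})=|\tilde f(a,\tau)|$ for $f=|u_s|^2$. The slice $s=\infty$ of $v$ is the slice $s=0$ of $\mathcal F^{-1}v$. Hence \eqref{large} and Corollary \ref{c:four} remain true, up to a factor of $2$, when this slice is included.

Write $|u_s|^2=f'_s+f''_s$, where $f''_s$ is the part on which $|u_s|^2\ge2/p$. We have just seen that $\sum_s\kappa(f'_s)\ll p^{\frac32}$ and $\sum_s\|f''_s\|_1\ll1$. Apply \eqref{spike} to $f'_s$, and put $\eta_s=(2\kappa(f'_s)/p)^{\frac12}+\|f''_s\|_1$. We obtain functions $\psi_s\ge0$ on $\Gamma_s$ such that
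\begin{equation}\label{split}
\psi\le\psi_s+\eta_s\ \text{ on }\Gamma_s,\qquad\sum_s\sum_{\Gamma_s}\psi_s^2\ll p^{\frac32},\qquad\sum_s\eta_s^2\ll p^{\frac12}.
\end{equation}

To control the operators with $\tau=0$, we use the following extension to $\F_p$ of a theorem of Guth and Katz \cite{GK}. It is \cite[Theorem 1]{EH}, whose hypothesis on non-planar flexy surfaces is vacuous for $N\le p$ by \cite[Lemma 3]{EH}.

\begin{lemma}\label{l:EH}
Let $N\le p$, and take $N^2$ lines in $\F_p^3$, at most $2N$ of which lie in any plane. If each of them contains at least $N$ points of a set $Y$, then $|Y|\gg N^3$.
\end{lemma}

\begin{lemma}\label{l:kakeya}
For every unit vector $v$, we have $\sum_s\Lambda_s^{\frac12}\ll p\log p$.
\end{lemma}
\begin{proof}
As above, it suffices to sum over $s=t\in F$. Let $\mathcal A(h,k)=\langle W(h,k)v,v\rangle$. Expanding the square shows that
$$
\Big|\sum_x|u_t(x)|^2e(-h\cdot x)\Big|=|\mathcal A(h,2th)|.
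$$
We also use the classical self-duality of $|\mathcal A|^2$, which is checked by summing over $k$ first:
$$
\mu(x_0,x_1):=p^{-4}\sum_{h,k}|\mathcal A(h,k)|^2e(x_0\cdot h+x_1\cdot k)=p^{-2}|\mathcal A(x_1,-x_0)|^2.
$$
Thus $\mu$ is a probability measure whose atoms have mass at most $p^{-2}$. We regard it as a measure on the lines $\{(x_0+2tx_1,\,t):t\in F\}$ in $V$.

Let $\Phi(x,t)$ be the measure of the set of lines through $(x,t)$. The Fourier transform of $\Phi(\cdot,t)$ is $|\mathcal A(h,2th)|^2$. By the Hausdorff-Young inequality,
\begin{equation}\label{HY}
\Lambda_t^{\frac12}\le p\sum_x\Phi(x,t)^{\frac32}.
\end{equation}

The lines of our family in a given plane, if there are any, are those with prescribed values of $n\cdot x_0$ and $n\cdot x_1$, for some $n\ne0$. Put $\varrho(c)=\sum_{n\cdot\xi=c}|v(\xi)|^2$. By the Plancherel identity in $\beta$ and the Cauchy-Schwarz inequality, the measure of these lines is at most
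$$
p^{-2}\sum_{\alpha,\beta\in F}|\mathcal A(\alpha n,\beta n)|^2\le p^{-1}\sum_{\alpha,c\in F}\varrho(c)\varrho(c+\alpha\,n\cdot n)=p^{-1}.
$$

Let $Y\subseteq V$ be non-empty. For $1\le j\le p$, let $\mu_j$ be the measure of the set of lines containing at least $j$ points of $Y$. Suppose that $N\le j$ is a positive integer with $2N<p\mu_j$. Select such lines one at a time, avoiding every plane that already contains $2N$ selected lines. Two planes share at most one line, so while fewer than $N^2$ lines have been selected, there are fewer than $N$ planes to avoid. The unavailable lines then have measure at most $N^2/p^2+N/p<\mu_j$. Hence we can select $N^2$ lines, and Lemma \ref{l:EH} gives $N\ll|Y|^{\frac13}$.

It follows that $\min(j,p\mu_j)\ll|Y|^{\frac13}$ for every $j$, and so
$$
\sum_Y\Phi=\sum_{j=1}^p\mu_j\ll|Y|^{\frac13}.
$$
Therefore the $i$-th largest value of $\Phi$ is $O(i^{-\frac23})$, and $\sum\Phi^{\frac32}\ll\log p$. Now apply \eqref{HY}.
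\end{proof}

The operators with $\tau\ne0$ will be controlled by mixing. Let $\U$ be the set of the $p^2-1$ non-identity unipotent elements of $\SL$.

\begin{lemma}\label{l:mix}
Let $H\ge0$ be a function on the pairs $(s,\omega)$ with $\omega\in U_s$, and let $\Theta,\Psi\ge0$ be functions on $\U$. Then
\begin{multline*}
\sum_{s,\omega}H(s,\omega)\sum_{\omega'\in\U}\Theta(\omega')\Psi(\omega^{-1}\omega'\omega)\\
\ll p^{-2}\|H\|_1\|\Theta\|_1\|\Psi\|_1+p^{\frac12}\|H\|_2\|\Theta\|_2\|\Psi\|_2.
\end{multline*}
\end{lemma}
\begin{proof}
Decompose the conjugation representation on $\ell^2(\U)$ into irreducibles. The set $\U$ consists of two conjugacy classes of equal size, so the invariant part gives the first term. For the rest, by the Cauchy-Schwarz inequality, it suffices to show that
\begin{equation}\label{class}
\sum_s\sum_{\omega\in U_s}|\langle\rho(\omega)a,b\rangle|^2\ll p
\end{equation}
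for every non-trivial irreducible unitary representation $\rho$ and unit vectors $a,b$.

The left-hand side of \eqref{class} equals $p\langle Z(a\otimes\bar a),b\otimes\bar b\rangle$. Here $Z$ is the action on $\rho\otimes\bar\rho$ of the central element $p^{-1}\sum_s\sum_{\omega\in U_s}\omega$ of the group algebra. On an irreducible constituent $\rho'$, it is the scalar $(p+1)d_0/\dim\rho'$, where $d_0$ is the dimension of the space of $U_\infty$-fixed vectors in $\rho'$.

By the character table of $\SL$, a non-trivial $\rho'$ has $\dim\rho'\ge\frac{p-1}{2}$ and $d_0\le2$, so the scalar is $O(1)$. The trivial constituent occurs once, and the projections of $a\otimes\bar a$ and $b\otimes\bar b$ onto it have norm $(\dim\rho)^{-\frac12}$. It therefore contributes $p(p+1)/\dim\rho\ll p$ to \eqref{class}.
\end{proof}

\subsection{Proof of Lemma \ref{l:slice}}
It is enough to find one $t\in\T$ satisfying \eqref{slice}, since we can apply this to the half of $\T$ on which $\E_3(A_t)$ is largest. We may assume that $y\ge p^{-3}$, as otherwise \eqref{slice} is trivial.

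By Corollary \ref{c:four}, Lemma \ref{l:kakeya} and Markov's inequality, after discarding at most half of $\T$ we have
\begin{equation}\label{good}
p^2y^2|A_t|\ll\delta^{-1}p^{\frac12},\qquad\Lambda_t\lesssim\delta^{-2}\qquad\text{for all }t\in\T.
\end{equation}
Let $T$ be the number of remaining slices, so that $\delta p/2\le T\le\delta p$.

{\em Passing to an extremal vector.} For $z\ge0$ let $\varphi(z)=z(1+z/y)^{\eps-1}$. Then $\varphi(y)\ge y/2$, and for $0\le z\le1$,
\begin{equation}\label{phi}
\varphi(z)\le\min(z,\,2p^{3\eps}y),\qquad0<\varphi'(z)\le1,\qquad z\varphi'(z)\ge\eps\varphi(z).
\end{equation}
Keep the sets $A_t$ fixed. To an arbitrary unit vector, with extension $u'$, associate
$$
f_t=1_{A_t}\varphi(|u'_t|^2),\qquad X=\frac1T\sum_{t\in\T}\sum_{a,\tau}|\tilde f_t(a,\tau)|^6.
$$
For the original vector, $X\gg\min_tp^3y^6\E_3(A_t)$. So it suffices to show that the maximum of $X$ over the unit sphere is $\lesssim\delta^{-3}p^{\frac14}$.

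Whichever vector is used, $f_t\lesssim y1_{A_t}\le|u_t|^2$, where $u$ is the original extension. In particular $y|A_t|\le1$. Hence \eqref{good} and \eqref{vinh} give
\begin{equation}\label{fb}
\kappa(f_t)\lesssim\delta^{-1}p^{\frac12},\qquad\sum_{a,\tau}|\tilde f_t|^4\lesssim\delta^{-2}p^{\frac12},\qquad\max_\tau\sum_a|\tilde f_t(a,\tau)|^6\lesssim\delta^{-2}.
\end{equation}
For the last bound, expand the sixth power, sum over $a$, and discard the phases depending on $\tau$.

From now on $v$ is a maximiser of $X$, and $u$, $f_t$, $\psi$, $\psi_s$, $\eta_s$, $\Lambda_s$ all refer to it. We may assume that $X\ge1$. Let $\Omega$ be the disjoint union of the groups $\Gamma_t$, $t\in\T$, and put
$$
c(\nu_{t,a,\tau})=|\tilde f_t(a,\tau)|,\qquad S_j=\frac1T\sum_{\nu\in\Omega}c(\nu)^j,
$$
so that $S_6=X$. The function
$$
Q_t(x)=\sum_{a,\tau}|\tilde f_t(a,\tau)|^4\,\overline{\tilde f_t(a,\tau)}\,e(a\cdot x+\tau\,x\cdot x)
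$$
is a weighted count of solutions with one variable fixed, so it is non-negative. It is one sixth of the derivative of $\sum|\tilde f_t|^6$ with respect to $f_t(x)$. By the Lagrange multiplier rule, $v$ is an eigenvector of the positive semidefinite operator
$$
\mathcal Q=\sum_{t\in\T}\sum_{x\in A_t}\varphi'(|u_t(x)|^2)\,Q_t(x)\,b_{x,t}b_{x,t}^*.
$$
By \eqref{phi}, its eigenvalue satisfies $\langle\mathcal Qv,v\rangle\ge\eps\sum_{t,x}Q_t(x)f_t(x)=\eps TX$. Consequently, for every $\gamma\in J$,
\begin{align*}
\eps TX\,\psi(\gamma)^2\le\langle\mathcal Q\gamma v,\gamma v\rangle&\le\sum_{t\in\T}\sum_{x\in F^2}Q_t(x)|\langle\gamma v,b_{x,t}\rangle|^2\\
&\le\sum_{\nu\in\Omega}c(\nu)^5\psi(\gamma^{-1}\nu\gamma).
\end{align*}
Multiply by $c(\gamma)^8$ and sum over $\gamma\in\Omega$. Since $f_t\le|u_t|^2$, the monotonicity of weighted counts gives $\sum_\Omega c^8\psi^2\ge TS_{10}$. We arrive at
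\begin{equation}\label{main}
\eps T^2XS_{10}\le\sum_{\gamma,\nu\in\Omega}c(\gamma)^8c(\nu)^5\psi(\gamma^{-1}\nu\gamma).
\end{equation}

{\em Estimating the sum in \eqref{main}.} By \eqref{conj}, for fixed $\gamma$ conjugation maps $\Gamma_t$ onto $\Gamma_{t'}$, where $t\mapsto t'$ is injective. It also preserves the kernel of $\pi$. There are three contributions.

First, consider the terms with $\pi(\nu)=1$. For fixed $\gamma$, the H\"older inequality, \eqref{fb} and Lemma \ref{l:kakeya} bound the sum over these $\nu$ by
$$
\lesssim\delta^{-\frac53}\sum_{t\in\T}\Lambda_{t'}^{\frac16}\lesssim\delta^{-\frac53}T^{\frac23}p^{\frac13}\ll\delta^{-2}T.
$$
Their total contribution is $\lesssim\delta^{-2}T^2S_8$.

In the remaining terms we use $\psi\le\psi_{t'}+\eta_{t'}$. By \eqref{fb} and the Cauchy-Schwarz inequality,
\begin{equation}\label{five}
\sum_{t\in\T}\Big(\sum_{\Gamma_t}c^5\Big)^2\le\sum_{t\in\T}\Big(\sum_{\Gamma_t}c^4\Big)\Big(\sum_{\Gamma_t}c^6\Big)\lesssim\delta^{-2}p^{\frac12}TX.
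\end{equation}
Together with \eqref{split}, this bounds the second contribution, that of the $\eta_{t'}$, by
$$
\lesssim TS_8\,(\delta^{-2}p^{\frac12}TX)^{\frac12}p^{\frac14}\ll\delta^{-\frac32}T^2S_8X^{\frac12}.
$$

The third contribution is that of the $\psi_{t'}$. Each $\omega\in\U$ lies in exactly one $U_s$. Define
$$
\Theta(\omega)^2=\sum_{\substack{\nu\in\Omega\\ \pi(\nu)=\omega}}c(\nu)^{10},\quad\Psi(\omega)^2=\sum_{\substack{\nu\in\Gamma_s\\ \pi(\nu)=\omega}}\psi_s(\nu)^2,\quad H(t,\omega)=\sum_{\substack{\gamma\in\Gamma_t\\ \pi(\gamma)=\omega}}c(\gamma)^8.
$$
In the last formula $t\in\T$ and $\omega\in U_t$, the identity being allowed; we set $H=0$ for other $t$. Applying the Cauchy-Schwarz inequality to $\nu$ in each fibre of $\pi$, we see that the third contribution is at most the sum in Lemma \ref{l:mix}.

We have $H(t,\omega)^2\le(\sum c^6)(\sum c^{10})$, both sums being over one fibre, and the first factor is $\lesssim\delta^{-2}$ by \eqref{fb}. Using this, \eqref{five} and \eqref{split}, we get
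\begin{align*}
\|H\|_1&=TS_8,&\|\Theta\|_1&\le TS_5\lesssim\delta^{-1}p^{\frac14}TX^{\frac12},&\|\Psi\|_1&\ll p^{\frac74},\\
\|H\|_2^2&\lesssim\delta^{-2}TS_{10},&\|\Theta\|_2^2&\le TS_{10},&\|\Psi\|_2^2&\ll p^{\frac32}.
\end{align*}
By Lemma \ref{l:mix}, the third contribution is
$$
\lesssim\delta^{-1}T^2S_8X^{\frac12}+\delta^{-2}p^{\frac14}T^2S_{10}.
$$

{\em Conclusion.} Insert the three bounds into \eqref{main}, and use $X\ge1$ and $S_8\le(XS_{10})^{\frac12}$. This gives
$$
XS_{10}\lesssim\delta^{-2}\big(p^{\frac14}S_{10}+XS_{10}^{\frac12}\big).
$$
If the first term dominates, then $X\lesssim\delta^{-2}p^{\frac14}$, as required. Otherwise $S_{10}\lesssim\delta^{-4}$. In that case, split each $\Gamma_t$ according to whether $c^2\ge2\kappa(f_t)/p$. By \eqref{spike} and the Cauchy-Schwarz inequality,
$$
\sum_{\Gamma_t}c^6\le\frac{2\kappa(f_t)}{p}\sum_{\Gamma_t}c^4+\Big(2\kappa(f_t)\sum_{\Gamma_t}c^{10}\Big)^{\frac12}.
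$$
Averaging over $t$ and using \eqref{fb}, we conclude that
$$
X\lesssim\delta^{-3}+\delta^{-\frac12}p^{\frac14}S_{10}^{\frac12}\lesssim\delta^{-3}p^{\frac14}.
$$
This proves Lemma \ref{l:slice}. \qed

\subsection*{Final remark}
We have not proved the Mockenhaupt-Tao conjecture. Its restricted form, $\|\hat g\|\ll|G|^{\frac23}$ for $|g|\le1_G$, is established here only for $|G|\le q^2$, and there is no reason to think that $\frac{454}{137}$ is optimal. If the factor $p^{\frac14}$ could be removed from Lemma \ref{l:slice}, the same calculation would give $r>\frac{56}{17}$.

Reaching $3$ needs a different idea. Every $A\subseteq F^2$ has $\E(A)\ge|A|^4/p^3$. So once $|G|\ge p^{\frac83}$, neither Lemma \ref{l:MT} nor Lemma \ref{l:matrix} improves on the Plancherel bound in \eqref{basic}, whatever the slices of $G$ may be. These estimates therefore cannot give an exponent below $\frac{16}{5}$.

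\end{document}
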